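\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\E}{\mathcal E}

\title[NONINCREASING SEQUENCES OF TOTIENTS]{On Nonincreasing Sequences of $\varphi$ and $\sigma$ and a Problem of Pollack, Pomerance and Trevi\~no}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(x)$ and $C(x)$ be the largest sizes of sets of integers in $[1,x]$ on which Euler's function is nonincreasing and constant, respectively. We prove that
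\[
M(x)\le x\exp\!\left(-(1+o(1))\frac{\log x\,\log\log\log x}{\log\log x}\right).
\]
This is the bound that is known, and conjectured to be sharp, for $C(x)$. The previous estimate for $M(x)$, due to Pollack, Pomerance and Trevi\~no, had an exponent of order $\sqrt{\log x\,\log\log x}$. The proof shows that a nonincreasing sequence consists of a few constant blocks and a small remainder. In particular, a strictly decreasing sequence has $O(x^{12/13}(\log x)^6)$ terms. These results are unconditional and also hold for the sum-of-divisors function. Assuming a recently announced theorem on smooth shifted primes, we show further that $\log(x/M(x))\sim\log(x/C(x))$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\varphi$ denote Euler's function and $\sigma$ the sum-of-divisors function. Both are multiplicative, and both stay within a factor $O(\log\log n)$ of $n$. Neither respects the order of the integers, since the ratios $\varphi(n)/n$ and $\sigma(n)/n$ fluctuate with the small prime factors of $n$. It is therefore natural to ask how large a set can be if one of these functions is monotone on it. For $f\in\{\varphi,\sigma\}$, we write
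\[
M_f(x),\qquad D_f(x),\qquad C_f(x)
\]
for the largest cardinality of a set of integers in $[1,x]$ on which $f$ is, respectively, nonincreasing, strictly decreasing, and constant. Clearly
\[
M_f(x)\ge\max\{C_f(x),D_f(x)\}.
\]

The interaction of multiplicativity with order was studied by Erd\H{o}s, who proved that a monotone additive function is a constant multiple of the logarithm \cite{Erdos1946}. Diamond and Erd\H{o}s later measured the failure of monotonicity of $\varphi$ by counting inversions \cite{DiamondErdos1978}. The extremal problem was posed by Pomerance at the 2009 West Coast Number Theory Conference. He asked for the rate of growth of the longest nondecreasing and the longest nonincreasing sequences of values of $\varphi$; see \cite{PPT2013}. The nondecreasing case was resolved by Tao, who showed that the maximal length is $(1+o(1))\pi(x)$, both for $\varphi$ and for $\sigma$ \cite{Tao2024}.

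In the nonincreasing case, the only known sequences of nearly linear length come from repeated values, so the natural benchmark is $C_\varphi(x)$. Erd\H{o}s proved that $\varphi$ has fibers of polynomial size \cite{Erdos1935}. Improving work of Baker and Harman \cite{BakerHarman1998}, Lichtman obtained
\begin{equation}\label{eq:lichtman}
C_\varphi(x)\gg x^{0.7156};
\end{equation}
see \cite{Lichtman2022} and the discussion in \cite[Section~1]{Tao2024}. A recent preprint of OpenAI announces a theorem on smooth shifted primes which implies $C_\varphi(x)=x^{1-o(1)}$ \cite{OpenAI2026}. In the other direction, put
\[
L(x)=\exp\!\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).
\]
Pomerance proved that
\begin{equation}\label{eq:pomerance}
C_\varphi(x)\le\frac{x}{L(x)^{1+o(1)}},
\end{equation}
and he showed that equality follows from a plausible hypothesis on smooth shifted primes \cite{Pomerance1980,Pomerance1989}.

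Much less has been known about $M_\varphi(x)$. Pollack, Pomerance and Trevi\~no proved that, for large $x$,
\begin{equation}\label{eq:PPT}
C_\varphi(x)+x^{0.18}<M_\varphi(x)\le
x\exp\!\left(-\left(\frac12+o(1)\right)\sqrt{\log x\,\log\log x}\right),
\end{equation}
and they speculated that $M_\varphi(x)\asymp C_\varphi(x)$ \cite{PPT2013}. To our knowledge, the upper bound in \eqref{eq:PPT} has not been improved, and it has also been the best upper bound for $D_\varphi(x)$. Its exponent is only about the square root of the exponent in \eqref{eq:pomerance}.

Our main result removes this gap. Theorem~\ref{thm:upper} states that, for $f\in\{\varphi,\sigma\}$,
\[
M_f(x)\le\frac{x}{L(x)^{1+o(1)}}.
\]
It also shows that the best possible exponent of $L(x)$ in such a bound is the same for $M_f$ as for $C_f$. Hence the exponent $1$ is optimal for nonincreasing sequences if and only if it is optimal in \eqref{eq:pomerance}.

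The reason is a structural statement, Theorem~\ref{thm:blocks}. For any parameter $U$ with $2\le U\le x^{1/13}$, all but
\[
O\!\left(\frac{x(\log x)^6}{U}\right)
\]
terms of a nonincreasing sequence lie in at most $U^6$ blocks on which $f$ is constant. When repeated values are forbidden, this gives the power saving
\[
D_f(x)\ll x^{12/13}(\log x)^6.
\]
We complement it with the lower bound $D_\varphi(x)\gg x^{0.357}$.

All of these results are unconditional. If one also assumes the theorem announced in \cite{OpenAI2026}, then the comparison with constant sequences holds at every large $x$. Theorem~\ref{thm:comparison} gives
\[
\log\frac{x}{M_\varphi(x)}\sim\log\frac{x}{C_\varphi(x)}.
\]
This is the logarithmic form of the speculation of Pollack, Pomerance and Trevi\~no. We do not prove the stronger relation $M_\varphi(x)\asymp C_\varphi(x)$, nor the conjectured equality in \eqref{eq:pomerance}.

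The arguments of \cite{PPT2013} rest largely on counting solutions of $\varphi(n)=\varphi(n+k)$. No such equation is used here. Terms with a large prime-power factor are easy to count, and the difficulty lies in the smooth terms. We write each of these as $n=ac$, with $a$ of controlled size. In a dense sequence, most terms have a neighbor $(a+h)c$ for which both $h$ and $j=f(a)-f(a+h)$ are small. Passing to this neighbor multiplies $n$ by $1+h/a$ and multiplies $f(n)$ by $1-j/f(a)$. For fixed $h$ and $j$, both multipliers become smaller when $a$ increases and $f(a)$ decreases. Two such moves, applied to nearby terms, therefore produce a pair of terms on which $f$ increases. This is impossible, and a double count turns the obstruction into a power saving. The use of consecutive elements with small differences is familiar from Solymosi's work on sums and products \cite{Solymosi2005}. The comparison of different factorizations inside short multiplicative intervals also plays a central role in \cite{Tao2024}.

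Section~\ref{sec:preliminaries} fixes notation and proves \eqref{eq:pomerance} for both functions. Section~\ref{sec:blocks} establishes the block decomposition and the bounds for strictly decreasing sequences. Section~\ref{sec:upper} estimates fibers in short intervals and deduces the bound for $M_f(x)$. Section~\ref{sec:conditional} contains the conditional comparison and the questions that remain.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $f$ is one of $\varphi$ and $\sigma$, and $x$ is sufficiently large. The letters $p$ and $r$ denote primes, and logarithms are natural. Implied constants are absolute. We put
\[
\lambda=\log x,\qquad Z=\exp\!\left(\frac{\lambda}{\log\lambda}\right),
\]
so that $Z=L(x)^{o(1)}$, while every fixed power of $\lambda$ is $Z^{o(1)}$.

\subsection{Arithmetic preliminaries}

A \emph{component} of $n$ is a prime power $p^e$ with $p^e\parallel n$. If $a$ is a product of distinct components of $n$, then $f(n)=f(a)f(n/a)$. For each fixed $e\ge1$, the value $f(p^e)$ is strictly increasing in $p$.

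Let $\tau(v)$ be the number of divisors of $v$, and let $\omega(v)$ be the number of its distinct prime factors. The classical extremal orders \cite[Chapters~18 and~22]{HardyWright} give
\begin{equation}\label{eq:size}
f(m)\le\lambda m\qquad(1\le m\le x)
\end{equation}
and
\begin{equation}\label{eq:divisors}
\tau(v)\le Z^{O(1)},\qquad
\omega(v)\ll\frac{\lambda}{\log\lambda}\qquad(1\le v\le\lambda x).
\end{equation}
We also use Mertens' estimate $\sum_{p\le y}1/p=\log\log y+\mathrm{const}+o(1)$, and Chebyshev's bound $\pi(2y)-\pi(y)\gg y/\log y$.

\subsection{The size of a fiber}

The following lemma is Pomerance's bound \eqref{eq:pomerance}. We include its proof by Rankin's method, as in \cite{Pomerance1989}, in a form that covers $\sigma$ as well.

\begin{lemma}\label{lem:fiber}
As $x\to\infty$, one has $C_f(x)\le x/L(x)^{1+o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:size}, it suffices to consider values $v\le\lambda x$. Put
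\[
\kappa=\frac{\log\log\lambda}{\log\lambda},\qquad s=1-\kappa.
\]
Then $x^\kappa=L(x)$, $\lambda^\kappa=\log\lambda$, and $s\ge3/4$. If $f(n)=v$, every component $q$ of $n$ satisfies $f(q)\mid v$. The sum of $p^{-es}$ over all $p$ and all $e\ge2$ is $O(1)$, so
\[
\#\{n\le x:f(n)=v\}
\le x^s\sum_{f(n)=v}n^{-s}
\ll x^s\exp\Bigl(\sum_{f(p)\mid v}p^{-s}\Bigr).
\]
The values $f(p)$ are distinct and satisfy $f(p)\le2p$. Hence
\[
\sum_{f(p)\mid v}p^{-s}
\le2\sum_{d\mid v}d^{-s}
\ll\exp\Bigl(\sum_{r\mid v}r^{-s}\Bigr).
\]
In the last sum, the primes $r\le\sqrt\lambda$ contribute $O(\sqrt{\log\lambda}\,\log\log\lambda)$. Those with $\sqrt\lambda<r\le\lambda$ contribute at most $(\log2+o(1))\log\lambda$. By \eqref{eq:divisors}, the primes $r>\lambda$ contribute $O(\lambda^{\kappa}/\log\lambda)=O(1)$. Since $\log2<0.7$, we obtain
\[
C_f(x)\ll\frac{x}{L(x)}\exp\bigl(O(\lambda^{0.7})\bigr),
\]
which proves the lemma.
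\end{proof}

\section{Nonincreasing sets and constant blocks}\label{sec:blocks}

In this section, $S$ denotes a set of integers in $[1,x]$ on which $f$ is nonincreasing.

\subsection{Setup and auxiliary results}

We first dispose of the terms that have a large component.

\begin{lemma}\label{lem:large-component}
For $U\ge2$, the number of $n\in S$ having a component greater than $U$ is $O(x\lambda/U)$.
\end{lemma}

\begin{proof}
Write $n=bp^e$ with $p\nmid b$ and $p^e>U$. Then $b<x/U$ and $e\le\lambda/\log2$. For fixed $b$ and $e$, both $bp^e$ and $f(b)f(p^e)$ are strictly increasing in $p$. Thus at most one prime $p$ can occur.
\end{proof}

Let $0<\rho\le1$. The \emph{cell} of an integer $n\in S$ is the pair
\[
\left(\left\lfloor\frac{\log n}{\rho}\right\rfloor,
\left\lfloor\frac{\log f(n)}{\rho}\right\rfloor\right).
\]
If $n$ and $m$ have the same cell, then
\begin{equation}\label{eq:same-cell}
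\left|\log\frac nm\right|<\rho,
\qquad
\left|\log\frac{f(n)}{f(m)}\right|<\rho.
\end{equation}

\begin{lemma}\label{lem:cells}
The elements of $S$ occupy at most $4\lambda/\rho$ cells.
\end{lemma}

\begin{proof}
As $n$ runs through $S$ in increasing order, the first coordinate of its cell is nondecreasing and the second is nonincreasing. The first lies in $[0,\lambda/\rho]$. By \eqref{eq:size}, the second lies in $[0,2\lambda/\rho]$. Hence the cell changes at most $3\lambda/\rho$ times.
\end{proof}

Let $A\ge1$, and let $h$ and $j$ be positive integers. We call a pair of positive integers $(a,c)$ an \emph{$(h,j)$-pair} if
\[
a,\,a+h\in(A,2A],\qquad
\gcd(a(a+h),c)=1,\qquad
ac,\,(a+h)c\in S,
\]
and
\[
f(a+h)=f(a)-j.
\]
The next lemma is the central step of the argument.

\begin{lemma}\label{lem:exchange}
Let $(a,c)$ and $(b,c')$ be $(h,j)$-pairs such that $ac$ and $bc'$ have the same cell. If $a<b$ and $f(a)>f(b)$, then
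\[
\min\bigl\{h(b-a),\ j(f(a)-f(b))\bigr\}\le4\lambda^2A^2\rho.
\]
\end{lemma}

\begin{proof}
Put
\[
n=ac,\qquad m=bc',\qquad n'=(a+h)c,\qquad m'=(b+h)c'.
\]
All four integers belong to $S$. By multiplicativity,
\[
\frac{n'}{m'}=\frac nm\cdot\frac{(a+h)b}{a(b+h)},
\qquad
\frac{f(n')}{f(m')}=\frac{f(n)}{f(m)}\cdot
\frac{f(a+h)f(b)}{f(a)f(b+h)}.
\]
Moreover,
\[
\begin{aligned}
(a+h)b-a(b+h)&=h(b-a),\\
f(a+h)f(b)-f(a)f(b+h)&=j\bigl(f(a)-f(b)\bigr).
\end{aligned}
\]
We have $(a+h)b\le4A^2$, and \eqref{eq:size} gives $f(a+h)f(b)\le4\lambda^2A^2$. Using \eqref{eq:same-cell} and the inequality $\log(u/w)\ge(u-w)/u$, we obtain
\[
\log\frac{n'}{m'}>\frac{h(b-a)}{4A^2}-\rho,
\qquad
\log\frac{f(n')}{f(m')}>\frac{j(f(a)-f(b))}{4\lambda^2A^2}-\rho.
\]
If the asserted bound failed, both right-hand sides would be positive. Then $n'>m'$ and $f(n')>f(m')$, which is impossible in $S$.
\end{proof}

\subsection{The block decomposition}

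A \emph{block} of $S$ is a nonempty set of the form $\{n\in S:f(n)=v\}$. Its \emph{diameter} is the difference between its largest and smallest elements. Since $f$ is nonincreasing on $S$, distinct blocks lie in disjoint intervals. Their diameters therefore have sum at most $x$.

\begin{theorem}\label{thm:blocks}
Let $f\in\{\varphi,\sigma\}$ be nonincreasing on a set $S$ of integers in $[1,x]$, and let $2\le U\le x^{1/13}$. Then at most $U^6$ blocks of $S$ have diameter at least $x/U^6$. The remaining blocks together contain
\[
O\!\left(\frac{x(\log x)^6}{U}\right)
\]
elements.
\end{theorem}

The proof first factors each term as $ac$ with $U^4<a\le U^5$. It then discards the pairs $(a,c)$ for which $a$ occurs rarely or has no close successor. Lemma~\ref{lem:exchange} bounds the number of surviving pairs in each cell, and Lemma~\ref{lem:cells} bounds the number of cells.

\begin{proof}
The first assertion follows from the bound on the sum of the diameters. For the second, remove from $S$ all blocks of diameter at least $x/U^6$. We may then assume that
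\begin{equation}\label{eq:separation}
n,n'\in S,\quad n'-n\ge\frac{x}{U^6}
\quad\Longrightarrow\quad f(n)>f(n'),
\end{equation}
and we must show that $\#S\ll x\lambda^6/U$.

By Lemma~\ref{lem:large-component}, all but $O(x\lambda/U)$ elements of $S$ exceed $x/U$ and have no component greater than $U$. Let $n$ be such an element. Since $n>x/U\ge U^{12}$, we may multiply its components, in increasing order, until their product first exceeds $U^4$. This assigns to $n$ a factorization
\begin{equation}\label{eq:factorization}
n=ac,\qquad \gcd(a,c)=1,\qquad U^4<a\le U^5,\qquad c>\frac{x}{U^6}.
\end{equation}
The range of $a$ is covered by $O(\lambda)$ intervals $(A,2A]$ with
\begin{equation}\label{eq:A-range}
U^4\le A\le U^5.
\end{equation}
Fix one of them. Let $\E$ be the set of assigned pairs $(a,c)$ with $a\in(A,2A]$, and put $N=\#\E$. It suffices to prove that
\begin{equation}\label{eq:goal}
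N\ll\frac{x\lambda^5}{U}.
\end{equation}
We may assume that $N\ge x/U$.

Define
\[
\E_c=\{a:(a,c)\in\E\},
\qquad
d(a)=\#\{c:(a,c)\in\E\}.
\]
The set $\E_c$ is empty unless $c\le x/A$. If $a<b$ belong to $\E_c$, then $bc-ac\ge c>x/U^6$. It follows from \eqref{eq:separation} and multiplicativity that $f(a)>f(b)$. Thus
\begin{equation}\label{eq:strict}
f\text{ is strictly decreasing on every set }\E_c.
\end{equation}

We now discard three classes of pairs. The sets $\E_c$ and the numbers $d(a)$ will always refer to the original set $\E$.

First, discard the pairs with $d(a)<N/(8A)$. There are at most $2A$ possible values of $a$, so this removes at most $N/4$ pairs.

Second, discard the pairs for which $a=\max\E_c$. Their number is at most
\[
\frac xA\le\frac{x}{U^4}\le\frac N8.
\]

For any pair with $a\ne\max\E_c$, let $a+h$ be the next element of $\E_c$, and put $j=f(a)-f(a+h)$. By \eqref{eq:strict}, both $h$ and $j$ are positive integers, and $(a,c)$ is an $(h,j)$-pair. We call $(h,j)$ its \emph{label}. For fixed $c$, the sums of $h$ and of $j$ over $\E_c$ telescope, and they are at most $A$ and $2\lambda A$, respectively. Hence the sum of $h+j$ over all labeled pairs is at most $3\lambda x$. Put
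\[
H=12\lambda U.
\]
Third, discard the pairs with $h+j>H$. Their number is at most
\[
\frac{3\lambda x}{H}=\frac{x}{4U}\le\frac N4.
\]
At least $N/4$ pairs remain, and we call them \emph{retained}.

We count the retained pairs using cells of width
\[
\rho=\frac Ax.
\]
For a cell $Q$ and positive integers $h,j\le H$, let $T=T(Q,h,j)$ be the set of integers $a$ for which there is a retained pair $(a,c)$ with label $(h,j)$ such that $ac$ has cell $Q$. Put
\[
K=1+\frac{4\lambda^2A^2\rho}{\min\{h,j\}}.
\]
We claim that, for every positive integer $c_0$,
\begin{equation}\label{eq:intersection}
\#(T\cap\E_{c_0})\le K.
\end{equation}
Suppose that this intersection has $k\ge2$ elements. Let $a$ be the smallest and $b$ the largest of them. Since $f$ is integer-valued, \eqref{eq:strict} gives
\[
b-a\ge k-1,\qquad f(a)-f(b)\ge k-1.
\]
By the definition of $T$, there are integers $c$ and $c'$, not necessarily equal to $c_0$, such that $(a,c)$ and $(b,c')$ are $(h,j)$-pairs and both $ac$ and $bc'$ have cell $Q$. Lemma~\ref{lem:exchange} now yields
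\[
(k-1)\min\{h,j\}\le4\lambda^2A^2\rho,
\]
which proves \eqref{eq:intersection}.

Every $a\in T$ satisfies $d(a)\ge N/(8A)$. Summing \eqref{eq:intersection} over $c_0\le x/A$, we find that
\[
\frac{N}{8A}\,\#T
\le\sum_{a\in T}d(a)
=\sum_{c_0\le x/A}\#(T\cap\E_{c_0})
\le\frac{Kx}{A}.
\]
Since $N\ge x/U$, it follows that
\begin{equation}\label{eq:T-bound}
\#T(Q,h,j)\le8UK.
\end{equation}

A retained pair $(a,c)$ is determined by $a$ and the cell of $ac$. Indeed, if $c<c'\le x/A$ and the integers $ac$ and $ac'$ had the same cell, then \eqref{eq:same-cell} would give
\[
c'-c<c'(1-e^{-\rho})<\frac{\rho x}{A}=1.
\]
We may therefore bound the number of retained pairs by summing \eqref{eq:T-bound} over all cells and labels. Using Lemma~\ref{lem:cells} and the estimate
\[
\sum_{h,j\le H}\frac1{\min\{h,j\}}\le2H(1+\log H)\ll H\lambda,
\]
we obtain
\[
N\ll\frac{\lambda U}{\rho}\bigl(H^2+\lambda^3A^2\rho H\bigr)
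\ll\frac{\lambda^3U^3x}{A}+\lambda^5U^2A^2.
\]
By \eqref{eq:A-range}, the right-hand side is $O(\lambda^3x/U+\lambda^5U^{12})$. Finally, $U^{12}\le x/U$. This proves \eqref{eq:goal}, and hence the theorem.
\end{proof}

\subsection{Consequences for strictly decreasing sets}

\begin{corollary}\label{cor:strict}
For $f\in\{\varphi,\sigma\}$,
\[
D_f(x)\ll x^{12/13}(\log x)^6.
\]
\end{corollary}

\begin{proof}
If $f$ is strictly decreasing on $S$, then every block has diameter $0$. Apply Theorem~\ref{thm:blocks} with $U=x^{1/13}$.
\end{proof}

Conversely, a large fiber can be turned into a long strictly decreasing sequence.

\begin{proposition}\label{prop:strict-lower}
Let $y=\lfloor\sqrt{x/2}\rfloor$. Then
\[
D_f(x)\gg\frac{C_f(y)}{\log x}.
\]
In particular, $D_\varphi(x)\gg x^{0.357}$.
\end{proposition}

\begin{proof}
Put $N=C_f(y)$, and choose $a_0<\dots<a_{N-1}\le y$ with a common value $f(a_i)=v$. Since $N\le y$, the integers in $(y,2y]$ can be covered by at most $2y/N$ sets of $N$ consecutive integers. By Chebyshev's bound, one such set $\{m-N+1,\dots,m\}$ contains $\gg N/\log x$ primes from $(y,2y]$. For each of these primes, put
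\[
n_p=p\,a_{m-p}.
\]
Then $n_p\le2y^2\le x$. Also $f(n_p)=vf(p)$, because $p>y\ge a_{m-p}$. If $p'<p$ are two of these primes, then
\[
\frac{a_{m-p'}}{a_{m-p}}\ge1+\frac{p-p'}{y}>1+\frac{p-p'}{p'}=\frac p{p'}.
\]
Thus $n_{p'}>n_p$, while $f(n_{p'})<f(n_p)$. This proves the first assertion, and the second follows from \eqref{eq:lichtman}.
\end{proof}

\section{The upper bound for nonincreasing sets}\label{sec:upper}

It remains to control the long blocks in Theorem~\ref{thm:blocks}. Multiplying their number by $C_f(x)$ would lose a power of $U$. We avoid this loss by showing that a fiber cannot be much larger in a short interval than the largest fiber in an initial interval of the same length.

\begin{theorem}\label{thm:upper}
For $f\in\{\varphi,\sigma\}$,
\begin{equation}\label{eq:liminf}
\liminf_{x\to\infty}\frac{\log(x/M_f(x))}{\log L(x)}
=
\liminf_{x\to\infty}\frac{\log(x/C_f(x))}{\log L(x)}
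\ge1,
\end{equation}
where the common value is allowed to be infinite. In particular, as $x\to\infty$,
\[
M_f(x)\le x\exp\!\left(-(1+o(1))\frac{\log x\,\log\log\log x}{\log\log x}\right).
\]
\end{theorem}

\subsection{Fibers in short intervals}

\begin{lemma}\label{lem:short-interval}
Let $I\subseteq[1,x]$ be a closed interval of length $\ell\ge1$. Uniformly in $I$ and $v$,
\[
\#\{n\in I:f(n)=v\}\le Z^{O(1)}C_f(\ell).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:size}, we may assume that $v\le\lambda x$. There are at most $C_f(\ell)$ solutions with $n\le\ell$.

Suppose that $n>\ell$, and list the components of $n$ in increasing order. Let $b$ be the product of the longest initial segment, possibly empty, whose product is at most $\ell$. Let $q$ be the next component. Then
\[
b\le\ell<bq,\qquad bq\mid n,\qquad f(b)\mid v,\qquad f(q)\mid v.
\]
There are at most $\tau(v)C_f(\ell)$ possibilities for $b$. The prime power $q=p^e$ is determined by $e$ and $f(q)$, so there are $O(\lambda\tau(v))$ possibilities for $q$. Since $bq>\ell$, the interval $I$ contains at most one multiple of $bq$. The total number of solutions is therefore
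\[
O\bigl(\lambda\,\tau(v)^2C_f(\ell)\bigr),
\]
and the lemma follows from \eqref{eq:divisors}.
\end{proof}

\subsection{The combined estimate and the choice of $U$}

\begin{proposition}\label{prop:combined}
Uniformly for $2\le U\le x^{1/13}$,
\begin{equation}\label{eq:combined}
\frac{M_f(x)}{x}
\ll\frac{\lambda^6}{U}
+Z^{O(1)}\sup_{x/U^6\le\ell\le x}\frac{C_f(\ell)}{\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be nonincreasing on $S\subseteq[1,x]$. By Theorem~\ref{thm:blocks}, the blocks of diameter less than $x/U^6$ contain $O(x\lambda^6/U)$ elements in all.

Let $\ell_1,\dots,\ell_k$ be the diameters of the other blocks. Each $\ell_i$ is at least $x/U^6\ge1$. By Lemma~\ref{lem:short-interval}, these blocks contain at most
\[
Z^{O(1)}\sum_{i=1}^kC_f(\ell_i)
\le Z^{O(1)}\Bigl(\sum_{i=1}^k\ell_i\Bigr)
\sup_{x/U^6\le\ell\le x}\frac{C_f(\ell)}{\ell}
\]
elements. Since $\ell_1+\dots+\ell_k\le x$, this proves \eqref{eq:combined}.
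\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\gamma$ be the second lower limit in \eqref{eq:liminf}. Lemma~\ref{lem:fiber} gives $\gamma\ge1$. Since $M_f(x)\ge C_f(x)$, the first lower limit is at most $\gamma$.

Fix $\alpha$ with $0<\alpha<\gamma$. Then $C_f(\ell)\le\ell/L(\ell)^\alpha$ for all sufficiently large $\ell$. Take
\[
U=L(x)^{\alpha+1}.
\]
As $U=x^{o(1)}$, Proposition~\ref{prop:combined} applies for large $x$. Uniformly for $x/U^6\le\ell\le x$, we have $\log\ell\sim\log x$, and hence $L(\ell)=L(x)^{1+o(1)}$. Recalling that $\lambda^6$ and $Z$ are both $L(x)^{o(1)}$, we deduce from \eqref{eq:combined} that
\[
M_f(x)\le\frac{x}{L(x)^{\alpha+o(1)}}.
\]
Thus the first lower limit in \eqref{eq:liminf} is at least $\alpha$. Since $\alpha<\gamma$ was arbitrary, the proof is complete.
\end{proof}

\section{Conditional comparison with constant sets}\label{sec:conditional}

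\subsection{Comparison at every scale}

In this section we take $f=\varphi$ and omit it from the notation. We use the following statement.

\medskip
\noindent\textbf{Hypothesis S.} \emph{Fix $0<\delta<1/4$. As $y\to\infty$, there are at least $y^{1-o(1)}$ primes $p\in(2y,5y]$ such that every prime factor of $p-1$ is at most $y^\delta$.}
\medskip

This is Theorem~1.2 of \cite{OpenAI2026}. As that preprint is unrefereed, we keep the statement as an explicit assumption. It has not been used in the preceding sections.

\begin{theorem}\label{thm:comparison}
Assume Hypothesis S. As $x\to\infty$, the following assertions hold.

\textup{(i)} One has
\[
\log\frac{x}{M(x)}\sim\log\frac{x}{C(x)}.
\]
In particular, $M(x)=x/L(x)^{1+o(1)}$ if and only if $C(x)=x/L(x)^{1+o(1)}$.

\textup{(ii)} One has $D(x)\ge x^{1/2-o(1)}$.
\end{theorem}

The proof requires a comparison of $C(\ell)$ with $C(x)$. We obtain it by applying Erd\H{o}s's construction of popular values \cite{Erdos1935} to an existing fiber.

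\begin{lemma}\label{lem:amplification}
Assume Hypothesis S, and fix $0<\varepsilon<1$. For $x\ge x_0(\varepsilon)$ and $1\le\ell\le x$,
\[
C(x)\ge Z^{-O(1)}\left(\frac x\ell\right)^{1-\varepsilon}C(\ell).
\]
\end{lemma}

\begin{proof}
Put
\[
B=\lceil3/\varepsilon\rceil\ge4,\qquad
y=\lambda^B,\qquad
W=\frac x\ell,\qquad
k=\left\lfloor\frac{\log W}{\log(5y)}\right\rfloor\le\lambda.
\]
If $k=0$, then $W<5y\le Z$, and the assertion follows from $C(x)\ge C(\ell)$. We may therefore suppose that $k\ge1$.

Let $\mathcal P$ be the set of primes $p\in(2y,5y]$ for which $p-1$ has no prime factor greater than $\sqrt\lambda$. Hypothesis S with $\delta=1/(2B)$ gives $\#\mathcal P\ge\lambda^{B-1}$ for large $x$.

Choose a set $F\subseteq[1,\ell]$ of $C(\ell)$ integers on which $\varphi$ has a constant value $v$. Each $n\in F$ has at most $2\lambda$ prime factors, so at least $\lambda^{B-1}/2$ members of $\mathcal P$ do not divide $n$. The number of products $m$ of $k$ distinct such primes is at least
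\[
\left(\frac{\lambda^{B-1}}{2k}\right)^k
\ge\left(\frac{\lambda^{B-2}}2\right)^k
\ge(5y)^{k(1-3/B)}
\ge\frac{W^{1-\varepsilon}}{5y}.
\]
Every resulting pair $(n,m)$ satisfies
\[
nm\le\ell(5y)^k\le x,\qquad \varphi(nm)=v\varphi(m).
\]
By \eqref{eq:divisors}, each integer arises as $nm$ from at most $Z^{O(1)}$ pairs. Also, $\varphi(m)$ is at most $x$ and has no prime factor greater than $\sqrt\lambda$. It therefore takes at most
\[
\left(1+\frac{\lambda}{\log2}\right)^{\sqrt\lambda}\le Z
\]
values. Since $5y\le Z$, some value of $\varphi$ is attained by at least $Z^{-O(1)}W^{1-\varepsilon}C(\ell)$ distinct integers up to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Taking $\ell=1$ in Lemma~\ref{lem:amplification} gives $C(x)=x^{1-o(1)}$. Part~(ii) now follows from Proposition~\ref{prop:strict-lower}.

For part~(i), put $G=x/C(x)$. Together with Lemma~\ref{lem:fiber}, the estimate just obtained shows that
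\[
L(x)^{1+o(1)}\le G\le x^{o(1)}.
\]
In particular, $Z=G^{o(1)}$, and we may take $U=G$ in Proposition~\ref{prop:combined}. Fix $0<\varepsilon<1$. For $x/G^6\le\ell\le x$, Lemma~\ref{lem:amplification} gives
\[
\frac{C(\ell)}{\ell}
\le Z^{O(1)}\frac{C(x)}{x}\left(\frac x\ell\right)^{\varepsilon}
\le Z^{O(1)}G^{-1+6\varepsilon}.
\]
Substituting this into \eqref{eq:combined}, we obtain
\[
G^{-1}\le\frac{M(x)}{x}\le G^{-1+6\varepsilon+o(1)}.
\]
Since $\varepsilon$ is arbitrary, $\log(x/M(x))\sim\log G$.
\end{proof}

\subsection{A conjecture and an open problem}

A typical permutation of $N$ letters has a longest decreasing subsequence of order $\sqrt N$. Together with Theorem~\ref{thm:comparison}(ii), this suggests that the exponent $12/13$ in Corollary~\ref{cor:strict} can be lowered to $1/2$.

\begin{conjecture}\label{conj:strict}
For $f\in\{\varphi,\sigma\}$, one has $D_f(x)=x^{1/2+o(1)}$.
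\end{conjecture}

Our comparison of $M(x)$ with $C(x)$ loses a factor $(x/C(x))^{o(1)}$. The loss comes from the divisor bounds in Lemmas~\ref{lem:short-interval} and~\ref{lem:amplification}, and from the exponent $1-\varepsilon$ in the latter. The precise form of the speculation in \cite{PPT2013} thus remains undecided.

\begin{openproblem}\label{prob:bounded}
Determine whether $M(x)/C(x)$ is bounded.
\end{openproblem}

\end{document}
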